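\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hh}{\mathcal H}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Small gaps from Birkhoff's theorem]{Small gaps between saddle connection directions from Birkhoff's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athreya and Chaika proved that, on almost every translation surface of genus at least two and for every $\eps>0$, a positive limiting proportion of the gaps between directions of saddle connections of length at most $R$ have size at most $\eps/R^2$. In particular the least gap is $o(R^{-2})$. We give a short proof, for both saddle connections and cylinders. Adding directions never decreases the number of small gaps, and this lets us compare that number directly with Birkhoff sums of a single shear. The proof uses no equidistribution of large circles, no Siegel--Veech formula, and no prior counting theorem.
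\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Nearly parallel trajectories}
A billiard path joining two corners of a rational polygon unfolds to a straight segment on a translation surface. This leads to the study of saddle connections. Their number up to length $R$ has order $R^2$ \cite{Masur88,Masur90}, so neighboring directions are about $R^{-2}$ apart on average. \emph{Can they be much closer than average, and how often?} Athreya and Chaika \cite{AC} answered this for typical surfaces. This paper gives a simpler proof of their answer.

\subsection{Organization of the paper}
The theorem and its history occupy the remainder of \S\ref{sec:intro}, and \S\ref{sec:strata} lists the results we quote. In \S\ref{sec:slopes} we formulate an asymptotic count of gaps and deduce the theorem from it. That count is proved in \S\ref{sec:rotations}, using three properties of the limit which are checked in \S\ref{sec:measure}.

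\subsection{Saddle connections and cylinders}
A \emph{translation surface} $\om$ is a compact Riemann surface with a nonzero holomorphic $1$-form, which gives it a flat metric with cone points at the zeros. Throughout, $\hh$ is a connected component of a stratum of area one surfaces of genus $g\ge2$, and $\mu$ is its Masur--Veech probability measure.

A \emph{saddle connection} is a straight segment that has zeros at its ends and nowhere else. A \emph{cylinder} is a maximal family of parallel closed geodesics avoiding the zeros. The integral of $\om$ along an oriented saddle connection, or along a closed geodesic of a cylinder, is its \emph{holonomy vector}. These vectors form sets $\La^{sc}_\om$ and $\La^{cyl}_\om$ in $\R^2$. We let $\La_\om$ stand for either one, the choice being fixed once and for all.

\subsection{Decay of gaps}
Consider the finite set of directions
\[
\Theta^\om_R=\{\arg v: v\in\La_\om,\ |v|\le R\}\subset\R/2\pi\Z .
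\]
It cuts the circle into $|\Theta^\om_R|$ arcs, called \emph{gaps}. Let $\gamma^\om(R)$ be the least length of a gap. For $\delta\in(0,\infty]$, let $G^\om(R,\delta)$ be the number of gaps of length at most $\delta$, so that $G^\om(R,\infty)=|\Theta^\om_R|$.

\begin{Theorem}[{\cite[Theorem 1.1]{AC}}]\label{thm:main}
For $\mu$-almost every $\om\in\hh$ we have
\[
\lim_{R\to\infty}R^2\gamma^\om(R)=0,
\]
and for every $\eps>0$ the limit
\[
\lim_{R\to\infty}\frac{G^\om(R,\eps/R^2)}{|\Theta^\om_R|}
\]
exists and is positive.
\end{Theorem}

The results of \cite{AC} on lattice surfaces and on billiards with barriers are separate from this theorem, and we do not revisit them.

\subsection{Earlier proofs}
Following Marklof--Str\"ombergsson \cite{MS}, the proof in \cite{AC} finds the limiting law of the number of holonomy vectors in a thin, randomly rotated wedge, and extracts information on gaps from that law. It needs the equidistribution of large circles in $\hh$, which is taken from the work of Eskin--Masur \cite{EM} and rests on an ergodic theorem of Nevo \cite{Nevo}. It also uses the Siegel--Veech formula \cite{Veech98} and quadratic counting.

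Recently Fu--Sanchez \cite{FS} gave a proof through point processes. They combine circle averages and Siegel--Veech theory with a convergence theorem for Palm distributions. They identify the limit with the law of slope gaps, show that it is continuous, and go on to joint laws and finer regularity.

Here we count the small gaps themselves. The count is monotone in the set of directions, so one pair of inequalities, (\ref{eq:sandwich}) below, reduces everything to the classical ergodic theorem for one transformation. No approximation of functions on $\hh$ and no passage from wedge statistics to gaps is needed. The denominator $|\Theta^\om_R|$ is handled by the case $\eps=\infty$ of the same argument.

\subsection{Sources of the ideas}
The use of the horocycle flow to study slope gaps in a strip comes from Athreya--Cheung \cite{ACheung} and Athreya--Chaika--Leli\`evre \cite{ACL}; see also \cite[\S2]{Athreya}. Integrating Birkhoff's theorem for the horocycle flow over rotations, in place of spectral theory, is the method by which Bowen--Nevo \cite{BN} prove ergodic theorems for balls and shells. Counting holonomy vectors by averaging over rotations goes back to \cite{Veech98,EM}. What we add is the monotone comparison that applies these ideas directly to angular gaps, together with the short arguments of \S\ref{sec:measure}.

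\section{The $SL(2,\R)$-action and strata}\label{sec:strata}

This section collects all the background we use. A general reference is \cite{ZorichSurvey}.

\subsection{Basic properties}
The group $SL(2,\R)$ acts on $\hh$ through the flat charts. It preserves $\mu$, and $\La_{A\om}=A\La_\om$. We write $r_\theta$ for rotation by $\theta$, and
\[
h_s=\begin{pmatrix}1&0\\-s&1\end{pmatrix}.
\]
Nonempty open subsets of $\hh$ have positive measure. Each $\La_\om$ meets bounded sets in finitely many points. A saddle connection or cylinder persists under small deformations of $\om$, with continuously varying holonomy; in particular the sets and counting functions below are Borel. Finally, every cylinder has a saddle connection on its boundary, so
\begin{equation}\label{eq:boundary}
v\in\La^{cyl}_\om\quad\Longrightarrow\quad tv\in\La^{sc}_\om\ \text{ for some }0<t\le1 .
\end{equation}

\subsection{Quoted results}
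\begin{enumerate}
\item[(A)] \emph{The map $h_1$ is ergodic on $(\hh,\mu)$.} Indeed, $SL(2,\R)$ acts ergodically by Masur \cite{Masur82} and Veech \cite{Veech82}, and then so does every closed noncompact subgroup, by Moore's theorem (see \cite{HM}).

\item[(B)] (Birkhoff; Wiener \cite{Wiener}.) \emph{Let $h$ be an ergodic transformation preserving a probability measure, and let $f\in L^p$ with $p>1$. Then the averages $\frac1T\sum_{j=0}^{T-1}f\circ h^j$ converge almost everywhere to $\int f$, and the supremum over $T\ge1$ of their absolute values lies in $L^p$.}

\item[(C)] (Masur--Smillie \cite{MasurSmillie}; see \cite[Lemma 7.1]{EMZ}.) \emph{There is a constant $C$ such that, for all $\rho>0$, the surfaces with two nonparallel saddle connections of length at most $\rho$ have measure at most $C\rho^4$.}

\item[(D)] (Kontsevich--Zorich \cite{KZ}; explicit examples are in \cite{Zorich}.) \emph{Some surface in $\hh$ is the closure of a single horizontal cylinder.}
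\end{enumerate}

\section{Directions and slopes}\label{sec:slopes}

We introduce two ways of counting gaps in an interval, use them to state our main asymptotic formula, and derive Theorem~\ref{thm:main}.

\subsection{Counting gaps in an interval}
Let $A$ be a locally finite subset of the line or the circle. Its \emph{gaps} are the closed intervals between consecutive points. For an interval or proper arc $J=[p,q]$ and $\delta\in(0,\infty]$, define
\begin{align*}
n(A,J,\delta)&=\#\{\text{gaps of length}\le\delta\text{ contained in }J\},\\
m(A,J,\delta)&=\#\{\text{gaps of length}\le\delta\text{ with left endpoint in }[p,q)\}.
\end{align*}
Only the last gap starting in $[p,q)$ can leave $J$, so
\begin{equation}\label{eq:nm}
m(A,J,\delta)-1\le n(A,J,\delta)\le m(A,J,\delta).
\end{equation}
The count $m$ is additive over adjacent intervals. The count $n$ is monotone:
\begin{equation}\label{eq:monotone}
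A\cap J\subset A'\cap J\quad\Longrightarrow\quad n(A,J,\delta)\le n(A',J,\delta).
\end{equation}
This holds because each gap of $A$ in $J$ contains a gap of $A'$, and different gaps of $A$ have disjoint interiors.

\subsection{Slopes in a strip}
The set of slopes
\[
S_\om=\{y/x:(x,y)\in\La_\om,\ 0<x\le1\}\subset\R
\]
is locally finite, and $S_{h_s\om}=S_\om-s$. For $\eps\in(0,\infty]$ put
\[
f_\eps(\om)=m(S_\om,[0,1],\eps),\qquad c(\eps)=\int_\hh f_\eps\,d\mu .
\]
Thus $c(\eps)$ is the mean number of slope gaps of length at most $\eps$ per unit interval.

\begin{Prop}\label{prop:c}
The following hold.
\begin{enumerate}
\item[(i)] For every $\eps\in(0,\infty]$ we have $f_\eps\in L^{3/2}(\mu)$. In particular $c(\eps)<\infty$.
\item[(ii)] The function $c$ is continuous on $(0,\infty)$.
\item[(iii)] For every $\eps\in(0,\infty]$ we have $c(\eps)>0$.
\end{enumerate}
\end{Prop}

\begin{Theorem}\label{thm:count}
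For $\mu$-almost every $\om$, and for all $\eps\in(0,\infty]$,
\[
\lim_{R\to\infty}\frac{G^\om(R,\eps/R^2)}{R^2}=2\pi c(\eps).
\]
\end{Theorem}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $\om$ as in Theorem~\ref{thm:count} and $\eps>0$. Dividing the formula for $\eps$ by the formula for $\infty$ gives
\[
\lim_{R\to\infty}\frac{G^\om(R,\eps/R^2)}{|\Theta^\om_R|}=\frac{c(\eps)}{c(\infty)},
\]
which is positive by Proposition~\ref{prop:c}. Hence for all large $R$ some gap has length at most $\eps/R^2$, that is, $R^2\gamma^\om(R)\le\eps$. This holds for every $\eps>0$, so $R^2\gamma^\om(R)\to0$. \qed

\section{Averaging over rotations}\label{sec:rotations}

Here we prove Theorem~\ref{thm:count}, using parts (i) and (ii) of Proposition~\ref{prop:c}. Birkhoff's theorem counts slope gaps in a strip. Far from the origin, the strip selects the same vectors as a thin sector, up to a small change of radius. Rotating the surface sweeps this sector around the disc.

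\subsection{Birkhoff sums}
\begin{lemma}\label{lem:birkhoff}
Fix $\eps\in(0,\infty]$. For $\mu$-almost every $\om$,
\begin{equation}\label{eq:birkhoff}
\lim_{T\to\infty}\frac1T\int_0^{2\pi}m(S_{r_\theta\om},[0,T],\eps)\,d\theta=2\pi c(\eps).
\end{equation}
\end{lemma}

\begin{proof}
The integral is nondecreasing in $T$, so we may take $T$ to be an integer. Then
\[
\frac1T\,m(S_\om,[0,T],\eps)=\frac1T\sum_{j=0}^{T-1}f_\eps(h_1^j\om).
\]
By (A), (B) and Proposition~\ref{prop:c}(i), these averages tend to $c(\eps)$ almost everywhere and are all bounded by one function $f^*\in L^1(\mu)$. Since rotations preserve $\mu$, Fubini's theorem shows that almost every $\om$ has two properties: the averages at $r_\theta\om$ tend to $c(\eps)$ for almost every $\theta$, and $\int_0^{2\pi}f^*(r_\theta\om)\,d\theta<\infty$. Now apply dominated convergence in $\theta$.
\end{proof}

\subsection{Strips and sectors}
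For $R>1$ and $\lambda>1$, define an arc of directions and the corresponding interval of slopes by
\begin{align*}
J&=\{\phi\in(0,\pi/2):R\le\sec\phi\le\lambda R\},\\
I&=\tan J=\Bigl[\sqrt{R^2-1},\sqrt{\lambda^2R^2-1}\Bigr].
\end{align*}

\begin{lemma}\label{lem:sandwich}
For every $\om\in\hh$ and $\eps\in(0,\infty]$,
\begin{equation}\label{eq:sandwich}
n\Bigl(\Theta^\om_R,J,\frac{\eps}{\lambda^2R^2}\Bigr)\le n(S_\om,I,\eps)\le n\Bigl(\Theta^\om_{\lambda R},J,\frac{\eps}{R^2}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
A vector $v=(x,y)$ with direction $\phi\in J$ has $x>0$ and $|v|=x\sec\phi$. So $|v|\le R$ implies $x\le1$, and $x\le1$ implies $|v|\le\lambda R$. With $A=\arctan(S_\om\cap I)$, this says
\[
\Theta^\om_R\cap J\subset A\subset\Theta^\om_{\lambda R}\cap J .
\]
On $J$ the derivative $\sec^2$ of $\tan$ lies between $R^2$ and $\lambda^2R^2$. Therefore
\[
n\bigl(A,J,\eps/(\lambda^2R^2)\bigr)\le n(S_\om,I,\eps)\le n(A,J,\eps/R^2),
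\]
and (\ref{eq:monotone}) finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}
Almost every $\om$ satisfies (\ref{eq:birkhoff}) for all $\eps\in\Q_{>0}\cup\{\infty\}$. Fix such an $\om$, such an $\eps$, and any $\lambda>1$.

We have $\Theta^{r_\theta\om}_R=\Theta^\om_R+\theta$. The left endpoint of any given gap is rotated into $J$ for a set of $\theta$ of measure $|J|$, the length of $J$. Hence for every radius $\rho$ and every $\delta\in(0,\infty]$,
\[
\int_0^{2\pi}m(\Theta^{r_\theta\om}_\rho,J,\delta)\,d\theta=|J|\,G^\om(\rho,\delta).
\]
Apply (\ref{eq:sandwich}) to $r_\theta\om$, integrate over $\theta$, and use (\ref{eq:nm}) on the two outer terms. This gives
\begin{equation}\label{eq:integrated}
|J|\,G^\om\Bigl(R,\frac{\eps}{\lambda^2R^2}\Bigr)-2\pi\le\int_0^{2\pi}n(S_{r_\theta\om},I,\eps)\,d\theta\le|J|\,G^\om\Bigl(\lambda R,\frac{\eps}{R^2}\Bigr).
\end{equation}

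Let $R\to\infty$. By (\ref{eq:nm}), the additivity of $m$, and (\ref{eq:birkhoff}) at the two endpoints of $I$, the middle term is $2\pi c(\eps)(\lambda-1)R+o(R)$. Also
\[
|J|=\arcsin\frac1R-\arcsin\frac1{\lambda R}\sim\frac{\lambda-1}{\lambda R}.
\]
Write $Q(R,t)=R^{-2}G^\om(R,t/R^2)$. Dividing (\ref{eq:integrated}) by $R^2|J|$, we obtain
\begin{equation}\label{eq:limits}
\limsup_{R\to\infty}Q(R,\eps/\lambda^2)\le2\pi\lambda\,c(\eps)\le\lambda^2\liminf_{R\to\infty}Q(R,\lambda^2\eps).
\end{equation}

For $\eps=\infty$, letting $\lambda\downarrow1$ proves the theorem. Now let $t\in(0,\infty)$ be arbitrary. For rationals $\eps_-,\eps_+$ with $0<\eps_-<t<\eps_+$, use the right inequality of (\ref{eq:limits}) with $\eps=\eps_-$ and $\lambda^2=t/\eps_-$, and the left one with $\eps=\eps_+$ and $\lambda^2=\eps_+/t$:
\[
2\pi\sqrt{\eps_-/t}\;c(\eps_-)\le\liminf_{R\to\infty}Q(R,t)\le\limsup_{R\to\infty}Q(R,t)\le2\pi\sqrt{\eps_+/t}\;c(\eps_+).
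\]
As $\eps_\pm\to t$, both bounds tend to $2\pi c(t)$ by Proposition~\ref{prop:c}(ii). \qed

\section{Measure bounds}\label{sec:measure}

It remains to prove the three parts of Proposition~\ref{prop:c}. Nothing from \S\ref{sec:rotations} is used. By (\ref{eq:boundary}), every cylinder slope in $S_\om$ is also a saddle connection slope in the strip.

\subsection{Integrability}
We show that $F(\om)=|S_\om\cap[0,1)|$ lies in $L^{3/2}$. Since $0\le f_\eps\le F$, this proves (i). Stronger integrability is known \cite{ACM}, but what we need follows quickly from (C). We may assume $\La_\om=\La^{sc}_\om$.

For an interval $P=[s,s+\sigma)$, let $E_P$ be the set of $\om$ with $|S_\om\cap P|\ge2$. We renormalize as in \cite[\S5.2]{AC}. The matrix $\operatorname{diag}(\sigma^{1/2},\sigma^{-1/2})\,h_s$ sends every vector with $0<x\le1$ and slope in $P$ into the square $[0,\sqrt\sigma]^2$. So it sends each surface in $E_P$ to a surface with two nonparallel saddle connections of length at most $\sqrt{2\sigma}$. By (C), $\mu(E_P)\le4C\sigma^2$.

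Cut $[0,1)$ into $2^k$ equal half-open intervals, and let $X_k(\om)$ count those that meet $S_\om$. Then $X_0\le1$ and $X_k\uparrow F$. Halving an interval $P$ raises the count by at most one, and only when $\om\in E_P$. By Minkowski's inequality,
\[
\|X_{k+1}-X_k\|_{3/2}\le2^k\bigl(4C\cdot4^{-k}\bigr)^{2/3}=(4C)^{2/3}\,2^{-k/3}.
\]
The right side is summable, so $F\in L^{3/2}$. \qed

\subsection{Continuity}
Let $D_\om$ be the countable set of differences of slopes of nonvertical vectors in $\La_\om$. The matrix $\operatorname{diag}(t^{-1/2},t^{1/2})$ multiplies all slopes by $t$ and preserves $\mu$. Hence $\mu\{\om:\eps\in D_\om\}$ is the same for all $\eps\in(0,\infty)$. Its integral over $1\le\eps\le2$ vanishes by Fubini's theorem, so it is zero.

Thus, for a fixed $\eps$, almost surely no gap of $S_\om$ has length exactly $\eps$. Only finitely many gaps start in $[0,1)$, so in that case $f_{\eps'}(\om)=f_\eps(\om)$ for $\eps'$ near $\eps$. Dominated convergence, with the bound $F$, proves (ii). \qed

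\subsection{Positivity}
We first find surfaces in $\hh$ with two cylinders whose holonomy vectors have arbitrarily small positive determinant.

Take the surface given by (D), and scale it so that its cylinder has height one. The bottom and top circles are divided into the same horizontal saddle connections, in two cyclic orders, and corresponding segments are glued by translation. We may vary the lengths of the segments and the twist of the cylinder: after rescaling to area one, the result stays in $\hh$.

There are at least two segments, since otherwise the surface is a torus. Choose segments $\alpha,\beta$ with $\beta$ immediately to the right of $\alpha$ on the bottom. On the top, let $d$ be the total length of the segments passed in going rightward from $\alpha$ to $\beta$. Then $d>0$. Otherwise the common endpoint of $\alpha$ and $\beta$ would have total angle $2\pi$, and would not be a zero.

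Give $\alpha$ and $\beta$ a large length $L$, leaving the other lengths, and hence $d$, unchanged. Unroll the cylinder to $\R\times[0,1]$, and twist it so that $\alpha$ occupies $[-L,0]$ on both boundary lines. Then $\beta$ occupies $[0,L]$ on the bottom and $[d,d+L]$ on the top. Straight segments joining the identified interior points of $\beta$ are closed geodesics with holonomy $(d,1)$. Those joining the identified interior points of $\alpha$ are closed geodesics with holonomy $(0,1)$. The area is at least $2L$. After rescaling, we have a surface $\om\in\hh$ and vectors $v,w\in\La^{cyl}_\om$ with
\[
0<\eta:=\det(v,w)\le d/(2L).
\]

Given $\eps$, choose $L$ so that $4\eta<\min(\eps,\frac12)$. There is an element of $SL(2,\R)$ sending $v$ to $(\frac12,\frac14)$ and $w$ to $(\frac12,\frac14+2\eta)$, because the new pair also has determinant $\eta$. The image surface has two cylinders with holonomy in the open strip $0<x<1$, whose slopes $\frac12$ and $\frac12+4\eta$ are distinct, lie in $(0,1)$, and differ by less than $\eps$. These conditions persist on a neighborhood of that surface. On this neighborhood $f_\eps\ge1$, for either choice of $\La_\om$. Hence $c(\eps)>0$, which is (iii). \qed

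\end{document}
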